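\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Real zeros of nonnegative quartic forms in five variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of Choi, Lam and Reznick on the largest finite
number of real projective zeros of a nonnegative form, in the first
open case of degree four. We construct a nonnegative quartic form in
five variables with exactly 25 real zeros, all nondegenerate. It
follows that the maximum is 25 or 26, and that the real part of a
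smooth quartic threefold can consist of 25 spheres.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a real form of even degree $d$ in $n$ variables which is
nonnegative, that is $F(x)\geq 0$ for all $x\in\RR^n$. By a zero of
$F$ we mean a point of $\RP^{n-1}$ at which $F$ vanishes. Choi, Lam
and Reznick \cite{CLR} asked for the largest number $B_{n,d}$ of zeros
of such a form, given that this number is finite. They showed that
$B_{3,4}=4$, $B_{3,6}=10$ and $10\leq B_{4,4}\leq 11$. In fact
$B_{4,4}=10$, by Kharlamov's bound on the number of components of a
real quartic surface \cite{K}, and quartics with ten zeros play a
central role in the description of the cone of nonnegative quaternary
quartics \cite{BHORS}. Ternary forms of higher degree were studied by
Brugall\'e, Degtyarev, Itenberg and Mangolte \cite{BDIM}, and the
related problem of solitary points on real surfaces by Brugall\'e and
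Labs \cite{BL}.

For quartics the first unknown value is thus $B_{5,4}$. The
Petrovskii--Oleinik inequality gives $B_{5,4}\leq 26$. A sum of four
squares can have 16 zeros, and a quaternary quartic with ten zeros
yields a quinary quartic with 20 zeros (Example~\ref{ex:sums}). We
have not found a better lower bound in the literature. Our main result
is that $B_{5,4}\geq 25$. This determines $B_{5,4}$ up to one; we do
not decide whether the value is 25 or 26.

The construction begins with an explicit nonnegative quartic which
vanishes along a line and a twisted cubic. Along the cubic it has a
transversal singularity of type $A_5$. We deform it to a nonnegative
quartic with six nondegenerate zeros and one very degenerate zero,
whose local equation has principal part
$\alpha^2+\beta^2+y^6+s^{10}$. This point is then split into 19
nondegenerate zeros. The splitting is an instance of Viro's gluing
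\cite{V}, which was extended to singular and critical points by
Shustin \cite{S} and applied to nonnegative ternary forms in
\cite{BDIM}. We prove the version that we need, so that the lower
bound depends only on the implicit function theorem and on identities
that can be checked by hand.

In Section~\ref{sec:zeros} we fix the terminology and derive the upper
bound. Section~\ref{sec:gluing} contains two perturbation lemmas. In
Section~\ref{sec:plane} we find a nonnegative deformation of
$y^6+s^{10}$ with 19 zeros, and in Section~\ref{sec:seven} we
construct the quartic with a degenerate zero. The two are combined in
Section~\ref{sec:main}.

\section{Nonnegative forms and their zeros} \label{sec:zeros}

\subsection{Zeros and initial forms}
A zero of a nonnegative smooth function is \emph{nondegenerate} if the
Hessian at that point is positive definite. A finite set $Z$
\emph{imposes independent conditions} on a vector space $V$ of
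functions if the evaluation map $V\to\RR^Z$ is surjective. We regard a
quartic form $F$ as the function $F(x)/|x|^4$ on real projective
space. In an affine chart this function and the dehomogenized form
differ by a positive factor, which does not affect any of these
notions.

\begin{definition}
Give local coordinates $x_1,\dots,x_n$ positive integer weights
$\omega_1,\dots,\omega_n$. The \emph{order} of a nonzero analytic germ
is the least weight of a monomial in its Taylor series, and its
\emph{initial form} is the sum of the terms of that weight. A weighted
homogeneous polynomial is \emph{positive} if it is positive on
$\RR^n\setminus\{0\}$.
\end{definition}

If $f_d$ is positive of weight $d$ and $\nu=f_d^{1/d}$, then
$x_i=O(\nu^{\omega_i})$. Hence a germ of order at least $e$ is
$O(\nu^e)$ near the origin. This estimate is locally uniform in
analytic families of such germs.

\begin{example} \label{ex:sums}
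Let two nonnegative quartic forms in $n+1$ and $n'+1$ variables have
finitely many zeros. Dehomogenize each of them with respect to a
hyperplane which avoids its zeros. The resulting polynomials $f(x)$
and $g(x')$ have positive definite parts of degree four, so the
homogenization of $f(x)+g(x')$ has no zeros at infinity. Therefore
$$B_{n+n'+1,4}\geq B_{n+1,4}\,B_{n'+1,4}.$$
In particular $B_{5,4}\geq B_{4,4}B_{2,4}=20$.
\end{example}

\subsection{The upper bound}
We use the following form of the Petrovskii--Oleinik inequality, see
\cite{PO,A}. Let $H$ be a real form of even degree $d$ in an odd number
$n$ of variables which defines a nonsingular complex hypersurface. Let
$\chi_+$ and $\chi_-$ be the Euler characteristics of the subsets
$\{H\geq 0\}$ and $\{H\leq 0\}$ of $\RP^{n-1}$. Then
$$|\chi_+-\chi_-|\leq
\#\{k\in\mathbb{Z}^n: 0<k_i<d,\ k_1+\dots+k_n=nd/2\}.$$
For $n=5$ and $d=4$ the right hand side is 51. The following
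consequence is standard.

\begin{proposition} \label{prop:upper}
We have $B_{5,4}\leq 26$.
\end{proposition}
\begin{proof}
Let $F$ be a nonnegative quinary quartic with $N<\infty$ zeros. A
sufficiently small $\eps>0$ is a regular value of $F/|x|^4$, and the
set $\{F\leq\eps|x|^4\}\subset\RP^4$ is homotopy equivalent to the zero
set of $F$, see \cite{D}. Let $H$ be a small perturbation of
$F-\eps|x|^4$ which is nonsingular over the complex numbers. Then
$\chi_-=N$. A closed 3-manifold has Euler characteristic zero, so
$\chi_++\chi_-=\chi(\RP^4)=1$. Thus $2N-1\leq 51$.
\end{proof}

\section{Perturbation and gluing} \label{sec:gluing}

\begin{lemma} \label{lemma:correction}
Let $f_{\tau,a}$ be a smooth family of functions on a neighborhood of
a compact subset $K$ of a manifold, with $(\tau,a)$ near the origin of
$\RR\times\RR^N$. Suppose that $f_{0,0}$ is nonnegative on $K$ and has
exactly $N$ zeros $P_1,\dots,P_N$ there, all nondegenerate and interior
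to $K$. Suppose also that the matrix
$$\Big(\frac{\partial f_{\tau,a}}{\partial a_j}(P_i)\Big)_{i,j}$$
is invertible at $(\tau,a)=(0,0)$. Then there is a smooth function
$a(\tau)$ with $a(0)=0$ such that, for small $\tau$, the function
$f_{\tau,a(\tau)}$ is nonnegative on $K$ and has exactly $N$ zeros
there, all nondegenerate. The corresponding matrix at the new zeros is
again invertible.
\end{lemma}
\begin{proof}
Choose small disjoint coordinate balls in $K$ around the $P_i$. For
small $(\tau,a)$ the function $f_{\tau,a}$ is positive on the rest of
$K$ and has positive definite Hessian on each ball. It has a unique
critical point in the $i$-th ball, which depends smoothly on
$(\tau,a)$. Let $\lambda_i(\tau,a)$ be the value at this minimum. Then
$\lambda_i(0,0)=0$, and $(\partial\lambda_i/\partial a_j)$ at the
origin is the given matrix. The implicit function theorem solves
$\lambda_1=\dots=\lambda_N=0$ for $a$. The last claim follows by
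continuity.
\end{proof}

The next lemma replaces a degenerate zero by the zeros of a local
model.

\begin{lemma} \label{lemma:gluing}
Let $f$ be a nonnegative analytic function on a real analytic manifold
$X$ of dimension $n$. Let $V$ be a finite dimensional space of
analytic functions on $X$, each of which is $O(f)$ outside a compact
set. Assume the following.
\begin{enumerate}
\item The zeros of $f$ are a point $P$ and nondegenerate zeros
$P_1,\dots,P_N$. In some weighted coordinates centered at $P$, the
initial form $f_d$ of $f$ is positive of weight $d$.
\item The points $P_1,\dots,P_N$ impose independent conditions on the
subspace of elements of $V$ of order at least $d$ at $P$.
\item $E$ is a space spanned by monomials of weight less than $d$, each
of which is the initial form at $P$ of an element of $V$.
\item There is a polynomial $\Phi\in f_d+E$ which is nonnegative on
$\RR^n$ and has exactly $k$ zeros. These are nondegenerate and impose
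independent conditions on $E$.
\end{enumerate}
Then some element of $f+V$ is nonnegative and has exactly $N+k$ zeros.
These are nondegenerate and impose independent conditions on $V$.
\end{lemma}
\begin{proof}
For each monomial $\mu\in E$, of weight $|\mu|$, choose $v_\mu\in V$
with initial form $\mu$. Define a linear map $L_\tau:E\to V$ by
$L_\tau(\mu)=\tau^{d-|\mu|}v_\mu$, and note that $L_0=0$. Let
$Q_1,\dots,Q_k$ be the zeros of $\Phi$. Choose $e_j\in E$ with
$e_j(Q_i)=\delta_{ij}$, and $h_j\in V$ of order at least $d$ with
$h_j(P_i)=\delta_{ij}$. Put
$$f_{\tau,a,b}=f+L_\tau\Big(\Phi-f_d+\sum_{j=1}^k a_je_j\Big)
+\sum_{j=1}^N b_jh_j.$$
The rescaled function
$$g_{\tau,a,b}(x)=\tau^{-d}
f_{\tau,a,b}(\tau^{\omega_1}x_1,\dots,\tau^{\omega_n}x_n)$$
extends analytically to $\tau=0$ on every bounded subset of $\RR^n$,
and $g_{0,a,0}=\Phi+\sum a_je_j$.

Let $\nu=f_d^{1/d}$. There are a neighborhood $U$ of $P$, whose closure
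contains none of the $P_i$, and a constant $\kappa$ such that
$$f_{\tau,a,b}\geq \frac12\nu^d-\kappa\sum_{i=0}^{d-1}\tau^{d-i}\nu^i$$
on $U$, for $\tau>0$ and small $a,b$. Hence there is a constant $R$
such that $f_{\tau,a,b}>0$ on $U\cap\{\nu\geq R\tau\}$. We may assume
that $\nu(Q_i)<R$ for all $i$. By the growth assumption on $V$ there is
also a compact set $K\subseteq X$, with the $P_i$ in its interior, such
that $f_{\tau,a,b}>0$ outside $K$ for small $\tau,a,b$.

It remains to consider $g_{\tau,a,b}$ on $\{\nu\leq R\}$ and
$f_{\tau,a,b}$ on $K\setminus U$. We apply
Lemma~\ref{lemma:correction} to the disjoint union of these two sets,
with parameters $(a,b)$. Since $L_0=0$, the matrix in that lemma is
block triangular with identity blocks on the diagonal. For small
$\tau>0$ we get a nonnegative function with exactly $N+k$ zeros, all
nondegenerate. Up to nonzero factors in the rows, the new matrix
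consists of the values of $L_\tau(e_j)$ and $h_j$ at these zeros. As it
is invertible, the zeros impose independent conditions on $V$.
\end{proof}

\section{A plane curve with 19 real points} \label{sec:plane}

\subsection{An auxiliary polynomial}
For a real number $m$ put
\begin{equation} \label{eq:M}
M(r,c)=r^6-32r^4+583r^2-1500rc+1116+m(c^2-1).
\end{equation}
The coefficients are chosen so that
\begin{equation} \label{eq:boundary}
M(r,1)=(r-2)^2(r-3)^2(r^2+10r+31),
\end{equation}
where the last factor is positive. This polynomial will be used both
in the present section and in Section~\ref{sec:seven}.

\begin{lemma} \label{lemma:M}
There is an $m>2250$ such that $M$ is nonnegative on the half plane
$c\geq 1$ and has exactly three zeros there, namely $(2,1)$, $(3,1)$
and a nondegenerate zero $(r_0,c_0)$ with $r_0>3$ and $c_0>1$. At the
first two zeros $\partial M/\partial c>0$.
\end{lemma}
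\begin{proof}
Let $p(w)=w^3-32w^2+583w+1116$ and
$$q(w)=p(w)-wp'(w)=-2w^3+32w^2+1116.$$
We have
$$p'(11)q(11)=242\cdot 2326>750^2>247\cdot 2268=p'(12)q(12).$$
Choose $w_0\in(11,12)$ with $p'(w_0)q(w_0)=750^2$ and put $m=q(w_0)$.
Since $q$ decreases on $[11,12]$, we have $2268<m<2326$. Completing the
square gives
$$M(r,c)=m\Big(c-\frac{750r}{m}\Big)^2+e(r^2),\qquad
e(w)=p(w)-q(w_0)-p'(w_0)w.$$
Here $e(w_0)=e'(w_0)=0$, so $e(w)=(w-w_0)^2(w-w_1)$ with
$w_1=32-2w_0<10$.

Let $r_1=m/750$. Then $3<r_1<\sqrt{11}$. Since $e(r_1^2)=M(r_1,1)>0$ by
(\ref{eq:boundary}), we have $r_1^2>w_1$. For fixed $r\leq r_1$, the
minimum of $M$ over $c\geq 1$ is attained only at $c=1$, and
(\ref{eq:boundary}) applies. For fixed $r>r_1$ it is attained only at
$c=r/r_1$ and equals $e(r^2)$. This is nonnegative and vanishes only at
$r_0=\sqrt{w_0}$, where it has a double root. Thus the third zero is
$(r_0,r_0/r_1)$ and it is nondegenerate. Finally,
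$\partial M/\partial c=2m-1500r$ on the line $c=1$, which is positive
for $r=2,3$.
\end{proof}

From now on $m$, $r_0$ and $c_0$ are fixed as in Lemma~\ref{lemma:M}.
Suppose that $c(x)\geq 1$ is a smooth function of one variable, with
$c''>0$ where $c=1$ and $c'\neq 0$ where $c=c_0$. Then all zeros of the
nonnegative function $M(r,c(x))$ are nondegenerate. Indeed, at a zero
with $c=1$ the Hessian is diagonal with the positive entries
$\partial^2M/\partial r^2$ and $c''\,\partial M/\partial c$.

\subsection{Deformations of $y^6+s^{2l}$}
For a positive integer $l$, the polynomial $y^6+s^{2l}$ is homogeneous
of weight $6l$ if $(s,y)$ have weights $(3,l)$. Let $E_l$ be the space
spanned by those monomials of the form
$$s^i,\quad s^iy,\quad s^iy^2,\quad y^4,\quad s^2y^4$$
which have weight less than $6l$. Then $E_l\subseteq E_{l+1}$, and each
$E_l$ is preserved by rescaling $s$.

\begin{proposition} \label{prop:plane}
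Let $(l,k)$ be one of $(1,3)$, $(2,7)$, $(4,15)$, $(5,19)$ and let
$\lambda>0$. There is a nonnegative polynomial in
$y^6+\lambda s^{2l}+E_l$ with exactly $k$ zeros in $\RR^2$. These are
nondegenerate and impose independent conditions on $E_l$.
\end{proposition}
\begin{proof}
By rescaling $s$, it is enough to treat one value of $\lambda$ for each
$l$. For $l=1$ take $s^2+y^2(y^2-1)^2$. Its three zeros impose
independent conditions on the span of $1,y,y^2$.

Each of the other cases follows from the preceding one, with index
$l'$ say, by Lemma~\ref{lemma:gluing}. We take $X=\RR^2$, $P=(0,0)$
with weights $(3,l')$, $V=E_l$, $E=E_{l'}$, and a suitable
$f\in y^6+\lambda s^{2l}+E_l$. The growth assumption holds since the
part of $f$ of highest weight with respect to $(3,l)$ is positive.
Condition (3) is clear and (4) is the preceding case, so we have to
check (1) and (2).

For $l=2$ we use Motzkin's polynomial \cite{M},
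$$f^{(2)}=y^6+s^4+s^2-3s^2y^2.$$
By the inequality of arithmetic and geometric means it is nonnegative,
with zeros $P$ and $(\pm1,\pm1)$. At the last four the Hessian
determinant is 48. For the weights $(3,1)$ the initial form at $P$ is
$y^6+s^2$. The monomials $s^2,s^3,s^2y,s^3y$ lie in $E_2$, have order
at least 6, and are independent on the four points. This gives $4+3=7$
zeros.

For $l=4$ we use
\begin{align*}
f^{(4)}&=s^6M\Big(\frac ys,\frac{s+s^{-1}}2\Big)\\
&=y^6-32s^2y^4+583s^4y^2-750(s^4+s^6)y+1116s^6+\frac m4s^4(s^2-1)^2.
\end{align*}
This polynomial lies in $y^6+\frac m4s^8+E_4$ and is even in $s$. By
Lemma~\ref{lemma:M} and the comment after it, it is nonnegative, and
apart from $P$ it has the eight nondegenerate zeros
$$(\pm1,2),\quad(\pm1,3),\quad(\pm x,r_0x),\quad
(\pm x^{-1},r_0x^{-1}),$$
where $x>1$ and $x+x^{-1}=2c_0$. For the weights $(3,2)$ the initial
form at $P$ is $y^6+\frac m4s^4$. The polynomials
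$$s^4\cdot\{1,\ y,\ s^2-1,\ (s^2-1)y\},\qquad
s^5\cdot\{1,\ y,\ s^2-1,\ (y-2)(y-3)\}$$
lie in $E_4$ and have order at least 12. The first group is even in $s$
and the second is odd, so it suffices to show that each group is
independent on the four zeros with $s>0$. In each pair of braces the
first two entries are independent on $(1,2)$ and $(1,3)$, and the last
two vanish there. On the remaining two points, $s^2-1$ and $(s^2-1)y$
are independent because the values of $y$ differ. The determinant of
the values of $s^2-1$ and $(y-2)(y-3)$ on these points is
$$2(x-x^{-1})\big((r_0^2+6)c_0-5r_0\big),$$
which is positive since $c_0>1$ and $r_0>3$. This gives $8+7=15$ zeros.

For $l=5$ we use
$$f^{(5)}=s^6f^{(2)}(s,y/s)=y^6+s^{10}+s^8-3s^6y^2.$$
Its zeros are $P$ and the nondegenerate zeros $(\pm1,\pm1)$. For the
weights $(3,4)$ the initial form at $P$ is $y^6+s^8$. The monomials
$s^8,s^9,s^7y,s^8y$ lie in $E_5$, have order at least 24, and are
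independent on the four points. This gives $4+15=19$ zeros.
\end{proof}

\section{A quartic with a degenerate zero} \label{sec:seven}

\subsection{A quartic vanishing on a line and a twisted cubic}
Let $(t,s,y,z,u)$ be homogeneous coordinates on $\RP^4$ and put
$$D=t^2+s^2+4y^2,\qquad S=s^2+y^2,\qquad C=s^3+3sy^2.$$
Consider the quartic form
$$F_0=D(z^2+u^2)-2tzS+2uC+S^2$$
and the cubic forms
$$\alpha=Dz-tS,\qquad \beta=Du+C.$$
Since $(s^2+4y^2)S^2-C^2=4y^6$, we have
\begin{equation} \label{eq:F0}
DF_0=\alpha^2+\beta^2+4y^6.
\end{equation}
Thus $F_0$ is nonnegative. Its zero set is the disjoint union of the
real line and the real twisted cubic
$$\Lambda=\{t=s=y=0\},\qquad
\Gamma=\{y=\alpha=\beta=0,\ (t,s)\neq(0,0)\}.$$
On the open set $(t,s)\neq(0,0)$ we may use $\alpha,\beta$ as
coordinates in place of $z,u$, because
\begin{equation} \label{eq:zu}
z=\frac{\alpha+tS}{D},\qquad u=\frac{\beta-C}{D}.
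\end{equation}
We shall also need the quadrics
$$Q=S-tz+su,\qquad J=z^2+su.$$
By (\ref{eq:zu}),
\begin{equation} \label{eq:Q}
DQ=2s^2y^2+4y^4-t\alpha+s\beta.
\end{equation}

Let $P=(1,0,0,0,0)\in\Gamma$. Near $P$ we put $t=1$ and use the
coordinates $(s,y,\alpha,\beta)$ with weights $(3,5,15,15)$. Then
\begin{equation} \label{eq:orders}
z=s^2+(\text{order}\geq 10),\qquad u=-s^3+(\text{order}\geq 13).
\end{equation}
It follows that $J$ has order at least 16. By (\ref{eq:Q}), $Q$ has
order 15 and initial form $-\alpha$.

\subsection{The deformation}

\begin{proposition} \label{prop:seven}
There is a nonnegative quartic form $G$ whose zeros are $P$ and six
nondegenerate zeros, such that
\begin{enumerate}
\item the initial form of $G$ at $P$ is
$\lambda_1\alpha^2+\beta^2+4y^6+\lambda_2s^{10}$ with
$\lambda_1,\lambda_2>0$,
\item the six nondegenerate zeros impose independent conditions on the
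quartics of order at least 30 at $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\eps>0$ and $a=(a_1,\dots,a_6)\in\RR^6$ put
\begin{align*}
G_{\eps,a}={}&F_0-32\eps^2Q^2+1166\eps^4Qu^2+6000\eps^5yu^3\\
&+\eps^6\big((4m-4464)z^2u^2-4464su^3\big)\\
&+a_1\eps^2Q^2+a_2\eps^4Qu^2
+\eps^6\big(a_3z^2u^2+a_4zu^3+a_5u^4+a_6J^2\big).
\end{align*}
Every summand has order at least 30 at $P$. We will take
$G=G_{\eps,a(\eps)}$ with $\eps$ small and $a(\eps)$ given by
Lemma~\ref{lemma:correction}.

\emph{Step 1: away from $\Gamma$ and $\Lambda$.}
On the unit sphere of $\RR^5$ put $\nu=F_0^{1/6}$. Near $\Gamma$ the
function $\nu^6$ is comparable to $\alpha^2+\beta^2+y^6$, by
(\ref{eq:F0}). Near $\Lambda$ it is comparable to $t^2+s^2+y^2$, since
$F_0-D(z^2+u^2)$ vanishes to third order along $\Lambda$. It follows
that $y=O(\nu)$ and $Q=O(\nu^2)$ on the whole sphere. Near $\Gamma$ we
use (\ref{eq:Q}) for this, and near $\Lambda$ the fact that $y$ and $Q$
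vanish on $\Lambda$. Therefore there is a constant $\kappa$ such that
$$G_{\eps,a}\geq
\nu^6-\kappa(\eps^2\nu^4+\eps^4\nu^2+\eps^5\nu+\eps^6)$$
for $|a|\leq1$, and hence a constant $R$ such that $G_{\eps,a}>0$
wherever $\nu\geq R\eps$.

For small $\eps$ the set $\{\nu\leq R\eps\}$ consists of a part near
$\Gamma$ and a part near $\Lambda$. On the first we substitute
\begin{equation} \label{eq:subGamma}
y=\eps Y,\qquad\alpha=\eps^3\alpha',\qquad\beta=\eps^3\beta',
\end{equation}
and on the second
\begin{equation} \label{eq:subLambda}
t=\eps^3t',\qquad s=\eps^3s',\qquad y=\eps^3y'.
\end{equation}
The new variables are fiber coordinates on vector bundles over the real
projective lines with coordinates $(t,s)$ and $(z,u)$, respectively. By
the comparisons above, the two parts lie in the images of compact disc
bundles $K_\Gamma$ and $K_\Lambda$ which do not depend on $\eps$. We
take these large enough to contain in their interiors the zeros found
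in the next two steps. Their images are disjoint for small $\eps$.

\emph{Step 2: near $\Lambda$.}
After the substitution (\ref{eq:subLambda}), $Q$ is divisible by
$\eps^3$. So $\eps^{-6}G_{\eps,a}$ extends analytically to $\eps=0$,
where it equals
\begin{equation} \label{eq:limLambda}
(t'^2+s'^2+4y'^2)(z^2+u^2)+(4m-4464+a_3)z^2u^2+a_4zu^3+a_5u^4+a_6z^4.
\end{equation}
Recall that $4m>4464$. For $a=0$ this function is therefore nonnegative
with exactly two zeros, both nondegenerate. They are given by
$t'=s'=y'=0$ and $(z,u)=(0,1)$ or $(1,0)$.

\emph{Step 3: near $\Gamma$.}
After the substitution (\ref{eq:subGamma}), formulas (\ref{eq:F0}),
(\ref{eq:zu}) and (\ref{eq:Q}) show that $\eps^{-6}F_0$, $\eps^{-2}Q$,
$z$ and $u$ extend analytically to $\eps=0$. Their values there are
$$\frac{\alpha'^2+\beta'^2+4Y^6}{t^2+s^2},\qquad
\frac{2s^2Y^2}{t^2+s^2},\qquad
\frac{ts^2}{t^2+s^2},\qquad
\frac{-s^3}{t^2+s^2}.$$
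Hence $\eps^{-6}G_{\eps,a}$ extends as well. In the chart $s=1$ put
$c=\sqrt{1+t^2}$ and $r=cY$. At $\eps=0$ we then have
$$\eps^{-2}Q=2r^2c^{-4},\qquad z=tc^{-2},\qquad u=-c^{-2},\qquad
J=-c^{-4},$$
and comparison with (\ref{eq:M}) shows that $\eps^{-6}G_{\eps,a}$
becomes
\begin{equation} \label{eq:limGamma}
\frac{\alpha'^2+\beta'^2}{c^2}+
\frac{4M(r,c)+4a_1r^4+2a_2r^2+a_3t^2-a_4t+a_5+a_6}{c^8}.
\end{equation}
By Lemma~\ref{lemma:M} and the comment after it, for $a=0$ this
function is nonnegative with exactly four zeros, all nondegenerate.
They are given by $\alpha'=\beta'=0$ and
$$(t,r)=(0,2),\quad(0,3),\quad(\pm t_0,r_0),
\qquad\text{where } t_0=\sqrt{c_0^2-1}>0.$$
On the remaining fiber $(t,s)=(1,0)$ the limit is
$\alpha'^2+\beta'^2+4Y^6$, which vanishes only at $P$.

\emph{Step 4: near $P$.}
Put $t=1$ and give $(s,Y,\alpha',\beta')$ the weights $(3,5,15,15)$.
The quartics $Qu^2$, $yu^3$, $zu^3$, $u^4$ and $J^2$ have order greater
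than 30. By (\ref{eq:F0}), (\ref{eq:Q}) and (\ref{eq:orders}), the
initial form of $\eps^{-6}G_{\eps,a}$ is therefore
\begin{equation} \label{eq:initial}
\big(1+(a_1-32)\eps^2\big)\alpha'^2+\beta'^2+4Y^6+(4m+a_3)s^{10}.
\end{equation}
This is positive at $(\eps,a)=(0,0)$, and the family is analytic in
$(\eps,a)$. So there is a fixed open neighborhood $W$ of $P$ in
$K_\Gamma$ such that $\eps^{-6}G_{\eps,a}>0$ on
$\overline W\setminus\{P\}$ for all small $(\eps,a)$.

\emph{Step 5: the choice of $a$.}
We apply Lemma~\ref{lemma:correction}, with $\tau=\eps$, to
$\eps^{-6}G_{\eps,a}$ on the disjoint union of $K_\Gamma\setminus W$ and
$K_\Lambda$. At $(\eps,a)=(0,0)$ there are six zeros, all
nondegenerate. To see that the matrix of the lemma is invertible,
suppose that the parts of (\ref{eq:limLambda}) and (\ref{eq:limGamma})
which are linear in $a$ vanish at these zeros. The two zeros of Step~2
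give $a_5=a_6=0$. The zeros $(t,r)=(0,2)$ and $(0,3)$ then give
$a_1=a_2=0$, and the zeros $(\pm t_0,r_0)$ give $a_3=a_4=0$.

Together with Steps 1 and 4, the lemma shows that for small $\eps>0$
the form $G=G_{\eps,a(\eps)}$ is nonnegative, and that its zeros are
$P$ and six nondegenerate zeros. Claim (1) follows from
(\ref{eq:initial}). Up to nonzero factors in the rows and columns, the
matrix at the new zeros consists of the values of
$$Q^2,\quad Qu^2,\quad z^2u^2,\quad zu^3,\quad u^4,\quad J^2.$$
It is invertible and these quartics have order at least 30 at $P$,
which proves claim (2).
\end{proof}

\section{Quartics with 25 zeros} \label{sec:main}
To split the zero at $P$ we need to know that quartic forms supply all
the monomials used in Section~\ref{sec:plane}.

\begin{lemma} \label{lemma:monomials}
Every monomial in $E_5$ is the initial form at $P$ of a quartic form.
\end{lemma}
\begin{proof}
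By (\ref{eq:orders}), the linear forms $t,s,z,-u,y$ have initial forms
$1,s,s^2,s^3,y$. Products of four of them give all $s^iy^j$ with
$j\leq4$ and $i\leq3(4-j)$. The monomials of $E_5$ with $j=0,1,2$ have
$i\leq 9,8,6$, respectively. So this covers every monomial of $E_5$
except $s^2y^4$. For $t=1$, formula (\ref{eq:zu}) gives
$$D(sz+tu)=s\alpha+\beta-2sy^2.$$
Since $sy^2$ has weight 13, the quartic $\frac14(sz+tu)^2$ has initial
form $s^2y^4$.
\end{proof}

\begin{theorem} \label{thm:main}
There is a nonnegative quartic form in five variables with exactly 25
zeros in $\RP^4$, all nondegenerate. Consequently
$$25\leq B_{5,4}\leq 26.$$
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lemma:gluing} on the compact manifold $X=\RP^4$ to
the form $G$ of Proposition~\ref{prop:seven}. We take $d=30$, $E=E_5$,
and for $V$ the space of all quartic forms. Conditions (1) and (2) hold
with $N=6$ by that proposition, and condition (3) is
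Lemma~\ref{lemma:monomials}. By Proposition~\ref{prop:plane} there is a
nonnegative polynomial $\varphi\in y^6+\frac14\lambda_2s^{10}+E_5$ with
exactly 19 zeros, which are nondegenerate and impose independent
conditions on $E_5$. Then
$$\Phi=\lambda_1\alpha^2+\beta^2+4\varphi(s,y)$$
satisfies condition (4) with $k=19$. We obtain a nonnegative quartic
with exactly $6+19=25$ zeros, all nondegenerate. The upper bound is
Proposition~\ref{prop:upper}.
\end{proof}

\begin{corollary}
There is a smooth real quartic threefold whose real part in $\RP^4$ is
a disjoint union of 25 three-dimensional spheres.
\end{corollary}
\begin{proof}
Let $F$ be as in Theorem~\ref{thm:main}. By the Morse lemma, for small
$\eps>0$ the real zero set of $F-\eps|x|^4$ is nonsingular and consists
of one small sphere around each zero of $F$. A further small
perturbation makes the complex threefold smooth and preserves the
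topology of the real part.
\end{proof}

\begin{corollary}
For every $k\geq1$ we have $B_{4k+1,4}\geq 25^k$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Example~\ref{ex:sums}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V.~I.~Arnold, \emph{Index of a singular point of a vector
field, the Petrovskii--Oleinik inequality, and mixed Hodge structures},
Funct. Anal. Appl. \textbf{12} (1978), 1--12.

\bibitem{BHORS} G.~Blekherman, J.~Hauenstein, J.~C.~Ottem, K.~Ranestad
and B.~Sturmfels, \emph{Algebraic boundaries of Hilbert's SOS cones},
Compos. Math. \textbf{148} (2012), 1717--1735.

\bibitem{BDIM} E.~Brugall\'e, A.~Degtyarev, I.~Itenberg and
F.~Mangolte, \emph{Real algebraic curves with large finite number of
real points}, Eur. J. Math. \textbf{5} (2019), 686--711.

\bibitem{BL} E.~Brugall\'e and O.~Labs, \emph{Surfaces with many
solitary points}, arXiv:0801.4283.

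\bibitem{CLR} M.-D.~Choi, T.-Y.~Lam and B.~Reznick, \emph{Real zeros of
positive semidefinite forms. I}, Math. Z. \textbf{171} (1980), 1--26.

\bibitem{D} A.~H.~Durfee, \emph{Neighborhoods of algebraic sets},
Trans. Amer. Math. Soc. \textbf{276} (1983), 517--530.

\bibitem{K} V.~M.~Kharlamov, \emph{The maximum number of components of
a surface of degree 4 in $\RP^3$}, Funct. Anal. Appl. \textbf{6}
(1972), 345--346.

\bibitem{M} T.~S.~Motzkin, \emph{The arithmetic-geometric inequality},
in: Inequalities (O.~Shisha, ed.), Academic Press, New York, 1967,
205--224.

\bibitem{PO} I.~G.~Petrovskii and O.~A.~Oleinik, \emph{On the topology
of real algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13}
(1949), 389--402.

\bibitem{S} E.~Shustin, \emph{Gluing of singular and critical points},
Topology \textbf{37} (1998), 195--217.

\bibitem{V} O.~Ya.~Viro, \emph{Gluing of plane real algebraic curves
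and constructions of curves of degrees 6 and 7}, in: Topology
(Leningrad, 1982), Lecture Notes in Math. \textbf{1060}, Springer,
Berlin, 1984, 187--200.

\end{thebibliography}

\end{document}
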